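\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\,\mathrm d}
\newcommand{\proj}{\operatorname{proj}}

\title{An Elementary Proof of the Petty Conjecture\\ for Convex Bodies of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Mielke-Sulz showed that, among convex bodies of revolution of given volume in \(\mathbb R^n\), \(n\geq3\), the ellipsoids and no others have a projection body of least volume. We give a short proof of this theorem, equality cases included. The inequality comes from Fubini's theorem and the arithmetic--geometric mean inequality, without symmetrization or approximation.
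\end{abstract}

\section{Introduction}

Let \(K\subseteq\mathbb R^n\) be a convex body, that is, a compact convex set that has interior points. We write \(V_m\) for \(m\)-dimensional volume, \(B^m\) and \(\mathbb S^{m-1}\) for the unit ball and the unit sphere of \(\mathbb R^m\), and \(\kappa_m=V_m(B^m)\). A nonempty compact convex set \(L\) is determined by its support function \(h_L(u)=\max_{p\in L}\langle p,u\rangle\). The volumes of the orthogonal projections of \(K\) onto hyperplanes form the support function of the projection body \(\Pi K\):
\[
    h_{\Pi K}(u)=V_{n-1}(\proj_{u^\perp}K),
    \qquad u\in\mathbb S^{n-1}.
\]
For example, \(\Pi B^n=\kappa_{n-1}B^n\). In 1971, Petty \cite{Pet71} proposed the following lower bound for the volume of \(\Pi K\).

\begin{conjecture}[Petty]
Every convex body \(K\subseteq\mathbb R^n\), \(n\geq3\), satisfies
\begin{equation}\label{eq:conj}
    \frac{V_n(\Pi K)}{V_n(K)^{n-1}}
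    \geq
    \frac{V_n(\Pi B^n)}{V_n(B^n)^{n-1}},
\end{equation}
and the two sides agree exactly for ellipsoids.
\end{conjecture}

Saroglou and Zvavitch \cite{SZ17} and Ivaki \cite{Iva18} obtained local results near the ball, and Saroglou \cite{Sar15} proved \eqref{eq:conj} for bodies of revolution up to a factor of order \(\sqrt n\). Two preprints of 2026 together cover the whole conjecture. Chen, Feng, Li, Xi, and Xu \cite{CFLXX26} treat \(n=3\) by means of a section estimate from \cite{Sar15} and a sharp one-dimensional functional inequality. A preprint of OpenAI \cite{Ope26} treats \(n\geq4\), using spherical harmonics, a variational construction, and Brouwer's fixed-point theorem.

This note concerns bodies of revolution, meaning bodies that are mapped to themselves by every rotation that fixes each point of a certain line, the axis. For them the conjecture was established in all dimensions by Mielke-Sulz \cite{Mie26}, before \cite{Ope26} appeared. Our purpose is to give a simpler proof of that theorem.

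\begin{mainresult}[Mielke-Sulz]
For \(n\geq3\), every convex body of revolution \(K\subseteq\mathbb R^n\) satisfies \eqref{eq:conj}, and the two sides agree exactly when \(K\) is an ellipsoid.
\end{mainresult}

An independent proof by Dorrek \cite{Dor26} is reported in \cite{Mie26}. We have not seen that proof and therefore cannot compare it with ours.

The proof given here rests on one inclusion. Suppose that \(K\) has a vertical axis and radius one. Cut \(K\) by a hyperplane \emph{parallel} to the axis, at signed distance \(s\) from it, and write the volume of the section as \(\kappa_{n-1}R(s)(1-s^2)^{(n-2)/2}\). Then \(\kappa_{n-1}^{-1}\Pi K\) contains, at height \(s\), a disc of radius \(R(s)\) \emph{perpendicular} to the axis. To see this, we bound each chord of a projection of \(K\) from below by using two explicit points of \(K\). The volumes of \(K\) and of the union of the discs are both integrals in \(s\), and the arithmetic--geometric mean inequality compares the integrands. In the case of equality, \(\Pi K\) is a ball after normalization, and the isoperimetric inequality identifies \(K\).

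The argument grew out of a geometric reading of \cite{Mie26}, and the quantity through which the two volumes are compared is due to that paper. For smooth origin-symmetric \(K\), an integration by parts shows that \(\kappa_{n-1}R(s)=t\alpha_g(t)\), where \(t=\sqrt{1-s^2}\) and \(\alpha_g\) is the transform introduced there. Thus \(\int R^{n-1}\) is a constant multiple of its functional \(\mathcal B(g,\ldots,g)\), and our mean inequality corresponds to its use of H\"older's inequality. What we add is the direct proof of the inclusion and the description of \(R\) by sections of \(K\). These replace the zonoid volume formula, the determinant estimate, and the spherical Blaschke--Petkantschin formula. Since they apply to every body of revolution as it stands, we also do without Blaschke symmetrization, the Minkowski problem, smooth approximation, profile measures, and fractional integrals. No result of the papers above is used. Computing the volume of a projection by integrating widths of parallel sections is a standard device, familiar from the theory of fiber bodies \cite{BS92,Est10}, and our last step is the classical fact that balls alone have maximal volume among bodies of a given constant brightness.

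\section{Notation and Preliminaries}

Let \(n\geq3\), and let \(e_1,\ldots,e_n\) be the standard basis. We write points of \(\mathbb R^n\) as \((x,z)\in\mathbb R^{n-1}\times\mathbb R\) or, splitting \(x\) further, as \((x_1,y,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R\). Put \(w(s)=\sqrt{1-s^2}\). Slicing unit balls gives
\begin{equation}\label{eq:balls}
    \int_{B^{n-2}}2w(|y|)\diff y=\kappa_{n-1},
    \qquad
    \kappa_{n-1}\int_{-1}^1w(s)^{n-1}\diff s=\kappa_n.
\end{equation}

We quote three classical facts about a convex body \(K\) with surface area \(S(K)\). The last two serve only for the equality case.
\begin{itemize}
\item[(a)] \emph{Affine invariance} \cite[Section~4.1]{Gar06}. The body \(\Pi K\) does not change when \(K\) is translated, and \(\Pi(\phi K)=|\det\phi|\,\phi^{-T}\Pi K\) for \(\phi\in\operatorname{GL}(n)\). Hence the left side of \eqref{eq:conj} is invariant under invertible affine maps.
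\item[(b)] \emph{Cauchy's formula} \cite[Section~5.3]{Sch14}. We have \(S(K)=\kappa_{n-1}^{-1}\int_{\mathbb S^{n-1}}h_{\Pi K}(u)\diff u\), the integral being taken with respect to surface measure.
\item[(c)] \emph{The isoperimetric inequality} \cite[Section~7.2]{Sch14}. If \(V_n(K)=\kappa_n\), then \(S(K)\geq S(B^n)\), with equality only for balls.
\end{itemize}

Call a convex body of revolution \(K\) \emph{normalized} if its axis is \(\mathbb Re_n\) and
\[
    \proj_{e_n^\perp}K=B^{n-1},
    \qquad
    V_n(K)=\kappa_n.
\]
The rotations of \(\mathbb R^{n-1}\) act transitively on \(\mathbb S^{n-2}\), because \(n\geq3\). Consequently, any convex body of revolution can be normalized by a rigid motion followed by a map \((x,z)\mapsto(\lambda x,\mu z)\) with \(\lambda,\mu>0\), and it then has the form
\[
    K=\{(x,z):|x|\leq1,\ f_-(|x|)\leq z\leq f_+(|x|)\}.
\]
Here \(f_+\) and \(-f_-\) are bounded and concave on \([0,1]\) and continuous on \([0,1)\). We set \(\ell=f_+-f_-\), so that \(\ell(|x|)\) is the length of the vertical chord of \(K\) over \(x\).

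\section{The Geometric Inclusion}

For a normalized body \(K\) and \(-1<s<1\), define \(R(s)\geq0\) by
\begin{equation}\label{eq:R}
    V_{n-1}\bigl(K\cap\{x_1=s\}\bigr)=\kappa_{n-1}R(s)\,w(s)^{n-2}.
\end{equation}
For the unit ball, \(R=w\), and the discs in the following lemma are its horizontal sections.

\begin{lemma}[Discs in the projection body]\label{lem:discs}
Let \(K\) be a normalized convex body of revolution and let \(Z=\kappa_{n-1}^{-1}\Pi K\). Then
\[
    R(s)B^{n-1}\times\{s\}\subseteq Z
    \qquad\text{for all } s\in(-1,1).
\]
\end{lemma}

\begin{proof}
\emph{The section.}
Fix \(s\). For \(y\in B^{n-2}\), the identity
\[
    s^2+(1-s^2)|y|^2=s^2(1-|y|^2)+|y|^2
\]
shows that the points \((s,w(s)y)\) and \((\pm s\,w(|y|),y)\) of \(\mathbb R^{n-1}\) have the same norm, which we call \(r(y)\). The first of these points runs through \(B^{n-1}\cap\{x_1=s\}\), with Jacobian \(w(s)^{n-2}\). In particular \(r(y)\leq1\). The volume in \eqref{eq:R} is the integral of \(\ell(|x|)\) over \(B^{n-1}\cap\{x_1=s\}\), so
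\begin{equation}\label{eq:section}
    \int_{B^{n-2}}\ell(r(y))\diff y=\kappa_{n-1}R(s).
\end{equation}
Over the other two points lie the following points of \(K\):
\[
    p_+(y)=\bigl(-s\,w(|y|),\,y,\,f_+(r(y))\bigr),
    \qquad
    p_-(y)=\bigl(s\,w(|y|),\,y,\,f_-(r(y))\bigr).
\]

\emph{The projection.}
Let \(u=ae_1+be_n\) be a unit vector and put \(v=-be_1+ae_n\). In the orthonormal basis \(v,e_2,\ldots,e_{n-1}\) of \(u^\perp\), the projections of \(p_\pm(y)\) have coordinates \((\langle p_\pm(y),v\rangle,y)\). The convex set \(\proj_{u^\perp}K\) contains the segment between them. Its chord in direction \(v\) over \(y\) therefore has length at least
\begin{equation}\label{eq:chord}
    \langle p_+(y)-p_-(y),v\rangle=a\,\ell(r(y))+2bs\,w(|y|).
\end{equation}
Integrating over \(y\in B^{n-2}\) and using \eqref{eq:section} and \eqref{eq:balls}, we find
\begin{equation}\label{eq:support}
    h_Z(ae_1+be_n)
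    =\kappa_{n-1}^{-1}V_{n-1}(\proj_{u^\perp}K)
    \geq aR(s)+bs.
\end{equation}
Like \(K\), the function \(h_Z\) is invariant under rotations about the axis. Hence \(h_Z(\xi,b)\geq|\xi|R(s)+bs\) for every unit vector \((\xi,b)\in\mathbb R^{n-1}\times\mathbb R\). The right side is the support function of \(R(s)B^{n-1}\times\{s\}\), and the inclusion follows.
\end{proof}

\section{Proof of the Main Result}

It remains to add up the volumes of the discs. We restate the result with the value of the constant.

\begin{theorem}[Petty conjecture for convex bodies of revolution]\label{thm:main}
Every convex body of revolution \(K\subseteq\mathbb R^n\), \(n\geq3\), satisfies
\[
    V_n(\Pi K)\geq\frac{\kappa_{n-1}^{\,n}}{\kappa_n^{\,n-2}}\,V_n(K)^{n-1},
\]
and the two sides agree exactly when \(K\) is an ellipsoid.
\end{theorem}

\begin{proof}
By (a), ellipsoids give equality, and we may assume that \(K\) is normalized. With \(Z=\kappa_{n-1}^{-1}\Pi K\), it then suffices to show that \(V_n(Z)\geq\kappa_n\), and that equality forces \(K\) to be a ball.

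\emph{The inequality.}
The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
    R^{n-1}+(n-2)w^{n-1}\geq(n-1)Rw^{n-2}
\end{equation}
on \((-1,1)\), with equality only where \(R=w\). By Lemma~\ref{lem:discs}, \eqref{eq:amgm}, and Fubini's theorem together with \eqref{eq:R} and \eqref{eq:balls},
\[
\begin{aligned}
    V_n(Z)
    &\geq\kappa_{n-1}\int_{-1}^1R^{n-1}\diff s\\
    &\geq(n-1)\kappa_{n-1}\int_{-1}^1Rw^{n-2}\diff s
        -(n-2)\kappa_{n-1}\int_{-1}^1w^{n-1}\diff s\\
    &=(n-1)V_n(K)-(n-2)\kappa_n
    =\kappa_n.
\end{aligned}
\]

\emph{Equality case.}
If \(V_n(Z)=\kappa_n\), then \(R=w\) almost everywhere. By Lemma~\ref{lem:discs}, the closed set \(Z\) contains almost every horizontal section of \(B^n\), and hence all of \(B^n\). These two convex bodies have the same volume, so \(Z=B^n\), that is, \(\Pi K=\Pi B^n\). Now (b) gives \(S(K)=S(B^n)\). Since \(V_n(K)=\kappa_n\), the body \(K\) is a ball by (c).
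\end{proof}

\begin{remark}
Facts (b) and (c) can be avoided at the cost of a few lines. Suppose, as above, that \(Z=B^n\) and \(R=w\) almost everywhere. Choose \(s\in(0,1)\) with \(R(s)=w(s)\), and take \((a,b)=(w(s),s)\). Both sides of \eqref{eq:support} equal \(1\), so \eqref{eq:chord} is the full length of the chord for almost every \(y\). The chord length is concave in \(y\), and \eqref{eq:chord} is continuous for \(|y|<1\), so they also agree at \(y=0\). Thus \(p_+(0)\) maximizes and \(p_-(0)\) minimizes \(\langle\cdot,v\rangle\) on \(K\cap\{y=0\}\). In particular, both functions \(t\mapsto st\pm w(s)f_\pm(t)\) attain their maximum over \([0,1]\) at \(t=s\). It follows that \(\pm f_\pm'(s)=-s/w(s)=w'(s)\) for almost every \(s\in(0,1)\). Concave functions on \((0,1)\) are locally Lipschitz, so \(f_\pm=c_\pm\pm w\) there, with constants \(c_\pm\). Finally, \(V_n(K)=\kappa_n\) gives \(c_+=c_-\), and \(K\) is a ball.
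\end{remark}

\begin{thebibliography}{CFLXX26}

\bibitem[BS92]{BS92}
L.~J. Billera and B.~Sturmfels, Fiber polytopes, \emph{Ann. of Math.} 135 (1992), 527--549.

\bibitem[CFLXX26]{CFLXX26}
S.~Chen, Y.~Feng, Y.~Li, D.~Xi, and L.~Xu, Petty's conjectured projection inequality in dimension three, preprint, 2026, MathSciDoc:2608.23001.

\bibitem[Dor26]{Dor26}
F.~Dorrek, Proving a math conjecture with AI, and the shape of machine intelligence, 2026, \url{https://felixdorrek.com/writing/petty-conjecture} (as cited in \cite{Mie26}).

\bibitem[Est10]{Est10}
A.~Esterov, Newton polyhedra of discriminants of projections, \emph{Discrete Comput. Geom.} 44 (2010), 96--148, arXiv:0810.4996.

\bibitem[Gar06]{Gar06}
R.~J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem[Iva18]{Iva18}
M.~N. Ivaki, A local uniqueness theorem for minimizers of Petty's conjectured projection inequality, \emph{Mathematika} 64 (2018), 1--19.

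\bibitem[Mie26]{Mie26}
F.~Mielke-Sulz, The Petty conjecture for convex bodies of revolution, preprint, 2026, arXiv:2609.13517.

\bibitem[Ope26]{Ope26}
OpenAI, Petty's projection-volume conjecture in dimensions at least four, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[Pet71]{Pet71}
C.~M. Petty, Isoperimetric problems, in \emph{Proceedings of the Conference on Convexity and Combinatorial Geometry}, University of Oklahoma, 1971, 26--41.

\bibitem[Sar15]{Sar15}
C.~Saroglou, On the shape of a convex body with respect to its second projection body, \emph{Adv. in Appl. Math.} 67 (2015), 55--74.

\bibitem[SZ17]{SZ17}
C.~Saroglou and A.~Zvavitch, Iterations of the projection body operator and a remark on Petty's conjectured projection inequality, \emph{J. Funct. Anal.} 272 (2017), 613--630.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

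\end{thebibliography}

\end{document}
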